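\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Lipschitz stability and instability]{Stability under Lipschitz perturbations and instability at the threshold for a free boundary tumor model with angiogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a free boundary model of a vascularized tumor in which the nutrient satisfies a parabolic equation with a Robin condition. Huang, Zhang and Hu proved that its radial stationary solution is asymptotically stable, up to translations, when the aggressiveness $\mu$ is below a threshold $\mu^\ast$, the initial boundary is of class $C^{4+\alpha}$ and the data are compatible. We prove stability in the whole range $\mu<\mu^\ast$ for boundaries that are close to the sphere only in the scale-invariant Lipschitz norm. The initial nutrient may be any continuous function that obeys a given bound and is close to equilibrium in $L^1$. We also prove nonlinear instability for every $\mu>\mu^\ast$, and at $\mu=\mu^\ast$ whenever $\mu^\ast$ is the first symmetry-breaking value $\mu_2$.
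\end{abstract}

\maketitle

\section{Introduction}
Free boundary problems have been used to describe solid tumors since the work of Greenspan \cite{G} and of Byrne and Chaplain \cite{BC}. A central question about such a model is whether a dormant spherical tumor regains its shape after a disturbance.

We study the model with angiogenesis due to Friedman and Lam \cite{FL}. The tumor occupies $\Omega(t)\subset\mathbb R^3$, and the nutrient concentration $\sigma$ and the pressure $p$ satisfy
\begin{align}
\sigma_t=\Delta\sigma-\sigma,\qquad -\Delta p=\mu(\sigma-\ts)\qquad&\text{in }\Omega(t),\label{m1}\\
\partial_{\mathbf n}\sigma+\beta(\sigma-1)=0,\qquad p=\kappa,\qquad V_{\mathbf n}=-\partial_{\mathbf n}p\qquad&\text{on }\partial\Omega(t).\label{m2}
\end{align}
Here $\mu>0$ is the aggressiveness, $\ts\in(0,1)$ is the nutrient level at which birth and death of cells balance, and $\beta\in(0,\infty)$ measures the supply through the vasculature. The outer normal is $\mathbf n$, the normal velocity is $V_{\mathbf n}$, and $\kappa$ is the average of the principal curvatures. There is exactly one radial stationary solution $(\sigma_S,p_S,R_S)$ centered at the origin \cite{FL}. We extend $\sigma_S$ analytically to $\mathbb R^3$ and prescribe
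\begin{equation}\label{m3}
\partial\Omega(0):\ r=R_S+\rho_0(\omega),\quad \omega=x/|x|,\qquad\sigma|_{t=0}=\sigma_0.
\end{equation}

For the Dirichlet condition $\sigma=1$, Friedman and Hu found the threshold of linear stability \cite{FH1} and proved nonlinear stability below it \cite{FH2}. In \cite{FH3} they showed that the first symmetry-breaking bifurcation is transcritical, and they studied the Hopf point which precedes it in small tumors. Zhao and Shi \cite{ZS} showed that the planar bifurcations are pitchforks. For the Robin condition with quasi-stationary or fast nutrient diffusion, Zhuang and Cui \cite{ZC} and Zhuang \cite{Z} obtained stability for large and instability for small surface tension.

For \eqref{m1}--\eqref{m2} itself, Huang, Zhang and Hu found the symmetry-breaking values $\mu_2<\mu_3<\cdots$ in \cite{HZH1} and the threshold $\mu^\ast\le\mu_2$ of linear stability in \cite{HZH2}. In \cite{HZH3} they proved that for $\mu<\mu^\ast$ a small perturbation converges exponentially to a translate of the stationary solution. That theorem requires $\partial\Omega(0)\in C^{4+\alpha}$, and $\sigma_0$ must have a H\"older continuous gradient and satisfy the Robin condition.

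The boundary moves by a third order parabolic law, whose scaling preserves the Lipschitz norm. Koch and Lamm \cite{KL} solved geometric flows with small Lipschitz data by means of time-weighted norms, and we borrow this idea. Chen, Hu and Nguyen \cite{CHN1,CHN2} developed it for nonlocal equations, including two-phase Muskat graphs with surface tension. For a planar Hele-Shaw drop without nutrient, Matioc and Walker \cite{MW} reached the subcritical spaces $H^s$, $s>3/2$. We know of no result at critical regularity for a tumor model with surface tension. We therefore ask: \emph{how rough may the perturbation be, and does nonlinear stability end exactly at $\mu^\ast$?} We prove the following.

\begin{itemize}
\item For every $\mu<\mu^\ast$, stability holds when $\|\rho_0\|_{\Lip}+\|\sigma_0-\sigma_S\|_{L^1}$ is small and $\sigma_0$ is continuous and obeys a given bound. No compatibility condition is needed, and every decay rate below the spectral gap is attained (Theorem \ref{stab}). This covers all convex initial tumors that are near the ball in Hausdorff distance, polyhedra included (Corollary \ref{convex}).
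\item The sphere is nonlinearly unstable, even modulo translations, if $\mu>\mu^\ast$ or if $\mu=\mu^\ast=\mu_2$ (Theorem \ref{inst}). For $R_S\ge3.2$ and any $\beta$, it is therefore stable if and only if $\mu<\mu_2$.
\end{itemize}
One case remains undecided: $\mu=\mu^\ast<\mu_2$, which is a Hopf point and can occur only for $R_S<3.2$.

The main difficulty is that a Lipschitz boundary travels a distance of order $t^{1/3}$ in time $t$, while the nutrient diffuses only over $t^{1/2}$. On a fixed domain this produces a drift of size $t^{-2/3}$, which is not a small perturbation of the heat operator. We control it by a barrier on the scale $t^{1/3}$, using that the nutrient acts on the boundary only at lower order.

Section 2 locates the zeros of the dispersion functions. Section 3 reduces the problem to a fixed ball, and Section 4 solves it locally for Lipschitz data. Section 5 treats the linear system and the solution map. Stability is proved in Section 6 and instability in Section 7.

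\section{Preliminaries}
Write $R=R_S$, $z=R^2$, $b=\beta R$ and $\nu=\mu R^2$. Except in the theorems and corollaries of Sections 6 and 7, we measure length in units of $R$ and time in units of $R^2$. The equations become
\[
\sigma_t=\Delta\sigma-z\sigma,\quad-\Delta p=\nu(\sigma-\ts);\qquad
\partial_{\mathbf n}\sigma+b(\sigma-1)=0,\quad p=\kappa/R,\quad V_{\mathbf n}=-\partial_{\mathbf n}p.
\]
The stationary tumor is the unit ball $B$, with boundary $\Sigma$. We write $\|\cdot\|_q$ for $L^q$ norms and $\|\cdot\|_{\Lip}$ for the $W^{1,\infty}$ norm. Constants may depend on $\beta,\ts,\mu$.

Let $\Delta_n=\partial_r^2+2r^{-1}\partial_r-n(n+1)r^{-2}$ and
\[
i_n(r)=\frac{I_{n+1/2}(Rr)}{r^{1/2}I_{n+1/2}(R)},\qquad P_n=\frac{I_{n+3/2}(R)}{RI_{n+1/2}(R)},\qquad m_n=n+zP_n.
\]
Then $\Delta_ni_n=zi_n$, and the standard Bessel identities give
\begin{gather}
i_n'(1)=m_n,\qquad i_n''(1)=z+n(n+1)-2m_n,\qquad\int_0^1i_nr^{n+2}dr=P_n,\label{b1}\\
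\frac1{P_n}=m_{n+1}+n+2,\qquad R\frac{dm_n}{dR}=z+n(n+1)-m_n-m_n^2.\label{b2}
\end{gather}
The function $\sigma_S$ is a multiple of $i_0$ with mean value $\ts$ on $B$. With $\varsigma=z\ts/3$, it follows that
\begin{equation}\label{b3}
\sigma_S'=\varsigma i_1,\qquad\sigma_S(1)-\ts=\varsigma P_1,\qquad\lambda:=\sigma_S''(1)+b\sigma_S'(1)=\varsigma(m_1+b).
\end{equation}

Let $W_n(r,s)$ be the regular solution of $(s+z-\Delta_n)W=0$ with $W_r+bW=1$ at $r=1$. Put $\gamma_n=n(n-1)(n+2)/(2R)$ and
\[
G_n(s)=\int_0^1W_nr^{n+2}dr,\qquad h_n(s)=s+\gamma_n+\nu\lambda\,[G_n(s)-G_1(0)].
\]
Up to the time scaling and a positive factor, $h_n$ is the dispersion function of \cite{HZH2,HZH3}. We have $W_n(r,0)=i_n/(m_n+b)$, so $G_n(0)=P_n/(m_n+b)$ and $\lambda G_1(0)=\varsigma P_1$.

At $s=0$, the maximum principle shows that $W_n$ and $-\partial_sW_n=(z-\Delta_n)^{-1}W_n$ are positive on $(0,1]$ and strictly decreasing in $n$. Hence $m_n$ is strictly increasing in $n$, while $G_n(0)$ and $|G_n'(0)|$ are strictly decreasing.

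For fixed $n$, let $\xi_k>z$ be the eigenvalues of $z-\Delta_n$ under the homogeneous Robin condition, with eigenfunctions $\phi_k$ normalized in $L^2(r^2dr)$. Green's formula gives $W_n=\sum_k\phi_k(1)\phi_k/(s+\xi_k)$ and
\begin{equation}\label{stj}
G_n(s)=\sum_k\frac{c_k}{s+\xi_k},\qquad c_k=\frac{(n+b)\phi_k(1)^2}{\xi_k-z}>0.
\end{equation}
Thus $\re G_0(i\varpi)$ decreases from $G_0(0)>G_1(0)$ to $0$ as $\varpi$ runs over $[0,\infty)$. From now on, $\varpi>0$ is the point where it equals $G_1(0)$. Define $\mu_0$, $\mu_1$ and $\mu_n$ ($n\ge2$) as the unique values of $\mu$ for which
\[
h_0(i\varpi)=0,\qquad h_1'(0)=0,\qquad h_n(0)=0,
\]
respectively. We use two results of \cite{HZH1,HZH2}, both restated in \cite[Sections 1, 2]{HZH3}:
\begin{equation}\label{quoted}
\mu_2<\mu_3<\cdots,\qquad\mu^\ast<\mu_1.
\end{equation}
The next lemma recovers the linear theory of \cite{HZH2} in a form that includes the threshold itself.

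\begin{lem}\label{zeros}
{\rm(i)} If $j\in\{0,1,2\}$ and $\mu>\mu_j$, then $h_j$ has a zero with $\re s>0$.

{\rm(ii)} If $\mu\le\min\{\mu_0,\mu_1,\mu_2\}$, the only zeros of the $h_n$ with $\re s\ge0$ are the following: $0$ for $h_1$; $0$ for $h_2$ if $\mu=\mu_2$; and $\pm i\varpi$ for $h_0$ if $\mu=\mu_0$. They are simple if $\mu<\mu_1$.
\end{lem}
\begin{proof}
By \eqref{stj}, $\im h_n(s)=\big(1-\nu\lambda\sum c_k|s+\xi_k|^{-2}\big)\im s$. For $\re s\ge0$, $s\ne0$, the sum is less than $|G_n'(0)|$. So if $\nu\lambda|G_n'(0)|\le1$, all zeros with $\re s\ge0$ are real, and $h_n$ is strictly increasing on $[0,\infty)$. This applies to every $n\ge1$ when $\mu\le\mu_1$, and the sign of $h_n(0)$ gives (ii) for these $n$. For $j=1,2$ and $\mu>\mu_j$, the function $h_j$ is negative for small $s>0$ and tends to $+\infty$, which gives (i).

Let $n=0$. Then $h_0(0)>0$, and the zeros with $\re s\ge0$ satisfy $|s|\le2\nu\lambda G_0(0)$. An imaginary zero occurs only for $\mu=\mu_0$, $s=\pm i\varpi$. Hence the number of zeros with $\re s>0$ is constant on $(0,\mu_0)$ and on $(\mu_0,\infty)$. It is zero for small $\mu$ by the first paragraph, and then also at $\mu_0$ by Hurwitz's theorem. It is positive for large $\mu$, since then $h_0(s)<0$ at a fixed $s>0$ with $G_0(s)<G_1(0)$. Finally, $\im h_0'(i\varpi)>0$ by \eqref{stj}.
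\end{proof}

The linear threshold is therefore $\min\{\mu_0,\mu_1,\mu_2\}$, and \eqref{quoted} gives
\begin{equation}\label{mustar}
\mu^\ast=\min\{\mu_0,\mu_2\}<\mu_1.
\end{equation}

\begin{lem}\label{large}
If $R\ge3.2$, then $\mu_2<\mu_0$.
\end{lem}
\begin{proof}
Let $\mu=\mu_0$. Then $\nu\lambda\sum c_k/(\xi_k^2+\varpi^2)=1$, so
\[
\nu\lambda G_1(0)=\nu\lambda\sum c_k\xi_k/(\xi_k^2+\varpi^2)>z.
\]
By \eqref{b2}, $G_2(0)/G_1(0)<(m_2+3)/(m_3+4)<1-P_2$ and $1/P_2\le7+z/9$. Therefore $h_2(0)<4/R-R^2/(7+R^2/9)<0$, that is, $\mu_0>\mu_2$.
\end{proof}

\section{The Nonlinearly Perturbed Problem}
Let $\partial\Omega(t)$ be $r=1+\rho(\omega,t)$. With $U=((1+\rho)^2+|\nabla_\omega\rho|^2)^{1/2}$,
\begin{equation}\label{curv}
\mathbf n=\frac{(1+\rho)\omega-\nabla_\omega\rho}U,\qquad\kappa=\frac1U-\frac1{2(1+\rho)}\dv_\omega\frac{\nabla_\omega\rho}U.
\end{equation}
Fix a smooth $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,1]$. The Hanzawa transformation is $\Theta(x)=x+\chi(|x|)\rho(\omega)\omega$. Set
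\[
J=\det D\Theta,\qquad A=J(D\Theta)^{-1}(D\Theta)^{-T},\qquad w=(\sigma-\sigma_S)\circ\Theta,\qquad q=p\circ\Theta.
\]
The pressure is determined by $(\rho,w)$ through
\begin{equation}\label{press}
-\dv(A\nabla q)=\nu J(\sigma_S\circ\Theta-\ts+w)\ \text{ in }B,\qquad q=\kappa/R\ \text{ on }\Sigma,
\end{equation}
and the free boundary problem becomes
\begin{align}
\rho_t&=\cN(\rho,w):=-(1+\rho)^{-2}\,\omega\cdot A\nabla q&&\text{on }\Sigma,\label{e1}\\
\cP_\rho w&:=w_t-J^{-1}A:\nabla^2w-\mathbf d\cdot\nabla w+zw=0&&\text{in }B,\label{e2}\\
\cB_\rho w&:=\mathbf m\cdot\nabla w+bw=g(\rho)&&\text{on }\Sigma.\label{e3}
\end{align}
Here $\mathbf d=J^{-1}\dv A+(D\Theta)^{-1}\Theta_t$, $\mathbf m=(D\Theta)^{-1}\mathbf n$, and
\[
g(\rho)=-\frac{1+\rho}U\,\sigma_S'(1+\rho)-b\,(\sigma_S(1+\rho)-1)=-\lambda\rho+O(\rho^2+|\nabla_\omega\rho|^2).
\]

Write $\cN(\rho,w)=\cN_0(\rho)+\cN_1(\rho)w$, so that $\cN_0(0)=0$. Put $\Lambda=-D\cN_0(0)$ and $\cF(\rho,w)=\cN(\rho,w)+\Lambda\rho$. The linear part of $\kappa$ is $-\rho-\frac12\Delta_\omega\rho$, and $p_S'(1)=0$, $p_S''(1)=-\nu\varsigma P_1$. Hence, for every spherical harmonic $Y_n$ of degree $n$,
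\begin{equation}\label{lin}
\Lambda Y_n=(\gamma_n-\nu\varsigma P_1)Y_n,\qquad\int_\Sigma Y_n\,\cN_1(0)w=\nu\int_Bw\,r^nY_n.
\end{equation}

For a length $\ell\in(0,1]$ and $\alpha\in(0,1)$, define
\[
|f|_\ell=\|f\|_\infty+\ell^\alpha\|f\|_{C^\alpha},\qquad\|\rho\|_\ell=\|\rho\|_{C^1}+\ell^{2+\alpha}\|\rho\|_{C^{3+\alpha}}.
\]
We take $\alpha=\frac12$ unless another value is named.

\begin{lem}\label{ell}
Let $\alpha\in\{\frac14,\frac12\}$. There are $\eps_0,C>0$, independent of $\ell$, such that $\cN_0$ and $\cN_1$ are holomorphic on the complex ball $\|\rho\|_\ell<2\eps_0$, with
\begin{equation}\label{N}
|\cN_0(\rho)|_\ell\le C\ell^{-2},\qquad|\cN_1(\rho)w|_\ell\le C\ell^{-1/4}\|w\|_6.
\end{equation}
Moreover $|\Lambda\rho|_\ell\le C\ell^{-2}\|\rho\|_\ell$, and for $\|\rho_1\|_\ell,\|\rho_2\|_\ell\le\eps_0$,
\begin{equation}\label{F}
\begin{split}
\ell^2|\cF(\rho_1,w_1)-\cF(\rho_2,w_2)|_\ell\le{}&C\big(\|\rho_1\|_\ell+\|\rho_2\|_\ell+\ell^{7/4}\|w_1\|_6\big)\|\rho_1-\rho_2\|_\ell\\
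&+C\ell^{7/4}\|w_1-w_2\|_6.
\end{split}
\end{equation}
\end{lem}
\begin{proof}
The inequality $\|fh\|_{C^s}\le C(\|f\|_\infty\|h\|_{C^s}+\|f\|_{C^s}\|h\|_\infty)$ shows that $\|f\|_\infty+\ell^s\|f\|_{C^s}$ is an algebra norm, with a constant independent of $\ell$. Expand $A$, $J$, $1/U$ and $1/(1+\rho)$ in power series in $(\rho,\nabla_\omega\rho)$, and use interpolation and \eqref{curv}. For small $\|\rho\|_\ell$, the data in \eqref{press} are then holomorphic in $\rho$, and
\[
|A-I|_\ell\le C\|\rho\|_\ell,\qquad\|\kappa\|_{C^s}\le C\ell^{-1-s}\quad(0\le s\le1+\alpha).
\]

For vector fields on $B$, introduce a Morrey norm and a combined norm:
\[
\|F\|_{\mathcal M}^2=\sup_{x\in B,\ h>0}h^{-5/2}\int_{B\cap B_h(x)}|F|^2,\qquad\|F\|_*=\ell^{-1/4}\|F\|_{\mathcal M}+\ell^\alpha\|F\|_{C^\alpha}.
\]
Comparing $F(x)$ with its mean over $B\cap B_\ell(x)$ gives $|F|_\ell\le C\|F\|_*$. Consequently $\|fF\|_*\le C|f|_\ell\|F\|_*$.

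Let $\mathcal RF=\nabla v$, where $-\Delta v=\dv F$ and $v|_\Sigma=0$. By Campanato's global estimates, $\mathcal R$ is bounded for $\|\cdot\|_{\mathcal M}$ and on $C^\alpha(\overline B)$; see \cite[Chapter 3]{T}. It is therefore bounded for $\|\cdot\|_*$, uniformly in $\ell$. Problem \eqref{press} reads
\[
\nabla q=\nabla q_1+\nabla q_2+\mathcal R((A-I)\nabla q),
\]
where $q_1$ is the harmonic extension of $\kappa/R$, and $q_2$ vanishes on $\Sigma$ and solves Poisson's equation with the source in \eqref{press}.

Since $|\nabla q_1|\le C\|\kappa\|_{C^{3/4}}(1-|x|)^{-1/4}$, we have
\[
\|\nabla q_1\|_*\le C\ell^{-1/4}\|\kappa\|_{C^{3/4}}+C\ell^\alpha\|\kappa\|_{C^{1+\alpha}}\le C\ell^{-2}.
\]
Since $W^{2,6}(B)\subset C^{3/2}(\overline B)$, we have $\|\nabla q_2\|_*\le C\ell^{-1/4}(1+\|w\|_6)$. For small $\eps_0$ the Neumann series for $\nabla q$ converges uniformly. This proves holomorphy and \eqref{N}. The other assertions follow from Cauchy's estimates for $D\cN_0$, $D^2\cN_0$ and $D\cN_1$.
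\end{proof}

\section{Local Solutions for Lipschitz Data}
In this section $0<t\le T\le1$ and $\ell=\ell(t)=t^{1/3}$. We treat the boundary and the nutrient separately, and then couple them.

\begin{lem}\label{semi}
Let $0<\alpha<1$. The solution of $\rho_t+\Lambda\rho=f$, $\rho(0)=\rho_0$, satisfies
\begin{align}
\|\rho(t)\|_{\ell(t)}&\le C\|\rho_0\|_{\Lip}+C\sup_{t'\le t}\ell(t')^{2+\alpha}\|f(t')\|_{C^\alpha},\label{s1}\\
\|\rho(t)\|_{C^{3+\alpha}}&\le C\|\rho_0\|_{C^{3+\alpha}}+C\sup_{t'\le t}\|f(t')\|_{C^\alpha}.\label{s2}
\end{align}
\end{lem}
\begin{proof}
Let $\Pi_j$, $j\ge0$, be a smooth dyadic decomposition in the degree $n$. We use the following standard facts; see \cite[Chapters 2, 4]{DX}. If $\phi\in C_c^\infty[0,4)$ is constant near $0$, the multiplier $\phi(2^{-j}n)$ has norm at most $C\|\phi\|_{C^N}$ on $L^\infty(\Sigma)$, for a fixed $N$. Also
\[
\|\Pi_jf\|_{C^1}\le C2^j\|\Pi_jf\|_\infty,\qquad\|\Pi_jf\|_\infty\le C2^{-j}\|f\|_{\Lip},
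\]
and $\|f\|_{C^s}\simeq\sup_j2^{js}\|\Pi_jf\|_\infty$ for noninteger $s>0$.

The symbol of $\Lambda$ is a cubic polynomial with positive leading coefficient. So on the range of $\Pi_j$, the operators $e^{-t\Lambda}$ and $e^{-t\Lambda}-I$ have $L^\infty$ norms at most $Ce^{-c8^jt}$ and $C8^jt$. The splitting
\[
e^{-t\Lambda}=\sum_{8^jt\le1}\Pi_j+\sum_{8^jt\le1}(e^{-t\Lambda}-I)\Pi_j+\sum_{8^jt>1}e^{-t\Lambda}\Pi_j
\]
shows that $e^{-t\Lambda}$ is uniformly bounded on $L^\infty$. It commutes with rotations, so it is uniformly bounded on $\Lip$. The two $C^{3+\alpha}$ bounds for $e^{-t\Lambda}\rho_0$ follow directly from the dyadic estimates.

If $\|f(t')\|_{C^\alpha}\le(t')^{-\theta}$ with $0\le\theta<1$, the Duhamel term $u$ satisfies
\[
\|\Pi_ju(t)\|_\infty\le C2^{-j\alpha}\int_0^te^{-c8^j(t-t')}(t')^{-\theta}dt'\le C2^{-j\alpha}t^{-\theta}\min\{t,8^{-j}\}.
\]
Hence $\|u(t)\|_{C^{3+\alpha}}\le Ct^{-\theta}$, and summing over $j$ gives $\|u(t)\|_{C^1}\le Ct^{-\theta}\ell^{2+\alpha}$. Take $\theta=(2+\alpha)/3$ and $\theta=0$.
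\end{proof}

Fix $\eps_1>0$, small compared with $\eps_0$ and with the reciprocals of the constants above. Consider boundary motions with
\begin{equation}\label{H1}
\|\rho(t)\|_\ell\le\eps_1,\qquad|\rho_t(t)|_\ell\le\ell^{-2}.
\end{equation}
Then $\cP_\rho$ is uniformly parabolic, $|\mathbf d|\le Ct^{-2/3}$, $\mathbf m\cdot\omega\ge\frac12$ and $|g|\le b$. For $t\le t'\le2t$, interpolation between $C^{1/2}$ and $C^{7/2}$ gives
\begin{equation}\label{time}
\|\rho(t')-\rho(t)\|_{C^s}\le C\ell^{1-s}\Big(\frac{t'-t}t\Big)^{(7/2-s)/3},\qquad\tfrac12\le s\le\tfrac72.
\end{equation}

\begin{lem}\label{nutr}
Assume \eqref{H1}.

{\rm(i)} Let $t_0\ge0$, and let $v$ be continuous on $\overline B\times[t_0,T]$ and of class $C^{2,1}$ for $t>t_0$. If $|\cP_\rho v|\le Kt^{-3/4}$ and $|\cB_\rho v|\le Kt^{-1/12}$, then $|v|\le\|v(t_0)\|_\infty+CKt^{1/4}$.

{\rm(ii)} Assume in addition that
\begin{equation}\label{H2}
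\|\rho_t(t')-\rho_t(t)\|_\infty\le C\ell^{-2}\Big(\frac{t'-t}t\Big)^{1/12}\qquad(t\le t'\le2t).
\end{equation}
If $M\ge1$, $w_0\in C(\overline B)$ and $|w_0|\le M$, then \eqref{e2}--\eqref{e3} has a unique solution with $w(0)=w_0$ that is continuous for $t\ge0$ and $C^{2,1}$ for $t>0$. It satisfies
\begin{equation}\label{wder}
|w|\le M,\qquad t^{2/3}|\nabla w|+t^{4/3}(|\nabla^2w|+|w_t|)\le CM.
\end{equation}
\end{lem}
\begin{proof}
(i) Let $E=\exp((|x|^2-1)/\ell)$. Then $|E_t|\le C/t$, $|\nabla E|\le2/\ell$ and $|\nabla^2E|\le C/\ell^2$. Hence $|\cP_\rho(t^{1/4}E)|\le C_1t^{-3/4}$. On $\Sigma$ we have $\mathbf m\cdot\nabla E\ge1/\ell$. So $\psi=t^{1/4}(E+4C_1+4)$ satisfies $\cP_\rho\psi\ge t^{-3/4}$ and $\cB_\rho\psi\ge t^{-1/12}$. As $z,b>0$, the maximum principle gives $|v|\le\|v(t_0)\|_\infty+K\psi$.

(ii) Let $w^{t_0}$ be the classical solution with value $w_0$ at a time $t_0>0$. It is obtained from \cite[Chapter IV]{LSU} by approximating $w_0$ uniformly with compatible data. The maximum principle gives $|w^{t_0}|\le M$.

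Rescale a backward parabolic cylinder with top at $t\ge2t_0$ and radius $h=t^{2/3}/2$ to unit size. We have $h\le\ell$ and $h^2\le t/4$. By \eqref{H1}--\eqref{H2}, the new coefficients $J^{-1}A$ and $h\mathbf d$ are bounded in $C^{1/6,1/12}$, and $\mathbf m$ and $hg$ are bounded in $C^{7/6,7/12}$, uniformly in $t$. The local interior and boundary Schauder estimates \cite[Chapter IV]{LSU} give \eqref{wder} for $t\ge2t_0$.

For smooth $\phi(x)$, part (i) gives $|w^{t_0}-\phi|\le\|w_0-\phi\|_\infty+C_\phi t^{1/4}$. Thus $\|w^{t_0}(t)-w_0\|_\infty\to0$ as $t_0\le t\to0$. By the maximum principle, $w^{t_0}$ converges uniformly as $t_0\to0$, and the limit is the required solution. Uniqueness follows from (i).
\end{proof}

By a \emph{solution} of \eqref{e1}--\eqref{e3} we mean a pair $(\rho,w)$, continuous up to $t=0$, with the following properties. For $t>0$ the equations hold, $w$ is $C^{2,1}$ up to $\Sigma$, $\rho_t$ is continuous, and $\rho(t)$ is locally bounded in $C^{7/2}$. Also
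\[
\limsup_{t\to0}\|\rho(t)\|_{\ell(t)}<\eps_1.
\]
Uniqueness always refers to this class. It contains the solutions of \cite{HZH3}.

\begin{thm}\label{local}
There is $\eps_2>0$, and for each $M\ge1$ there is $T=T(M)>0$, with the following property. If $\|\rho_0\|_{\Lip}\le\eps_2$, $w_0\in C(\overline B)$ and $|w_0|\le M$, then \eqref{e1}--\eqref{e3} has a unique solution on $[0,T]$ with these data. It satisfies $|w|\le M$ and
\begin{equation}\label{smooth}
\|\rho(t)\|_{C^1}+t^{5/6}\|\rho(t)\|_{C^{7/2}}+\|w(t)\|_6\le C_M\big(\|\rho_0\|_{\Lip}+\|w_0\|_{L^1}\big)^{1/6}.
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1: the boundary for a given nutrient.} Let $w$ be continuous with $|w|\le M$. Consider the map
\[
\rho\mapsto e^{-t\Lambda}\rho_0+\int_0^te^{-(t-t')\Lambda}\cF(\rho,w)\,dt'
\]
on the complete space of continuous $\rho$ with $\sup_t\|\rho(t)\|_{\ell(t)}\le\eps_1$. For $t>0$ such a $\rho$ is continuous with values in $C^{13/4}$, so $\cF(\rho,w)$ is continuous by Lemma \ref{ell} with $\alpha=\frac14$. By \eqref{F} and \eqref{s1}, the map has Lipschitz constant $C(\eps_1+MT^{7/12})\le\frac12$, and it preserves the space if $\eps_2$ and $MT^{7/12}$ are small. Its fixed point solves \eqref{e1}, and
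\begin{equation}\label{r1}
\|\rho(t)\|_\ell+\ell^2|\rho_t(t)|_\ell\le C\|\rho_0\|_{\Lip}+C\ell^{7/4}\sup_{t'\le t}\|w(t')\|_6\le\eps_1/2.
\end{equation}
For two nutrients $w_1,w_2$ and the same $\rho_0$, the same estimates on $[0,t]$ give
\begin{equation}\label{r2}
\|(\rho_1-\rho_2)(t)\|_\ell+\ell^2|\partial_t(\rho_1-\rho_2)(t)|_\ell\le C\ell^{7/4}D,\qquad D=\sup|w_1-w_2|.
\end{equation}

\emph{Step 2: the coupling.} Let $\mathcal K$ be the closed set of $w\in C(\overline B\times[0,T])$ such that $|w|\le M$ and $\|w(t')-w(t)\|_\infty\le t^{-3/2}(t'-t)$ for $0<t<t'$. For $w\in\mathcal K$, the function $\rho$ of Step 1 satisfies \eqref{H1}. Lemma \ref{ell} with $\alpha=\frac14$ and \eqref{time} give
\[
\|\rho_t(t')-\rho_t(t)\|_\infty\le C\ell^{-2}\Big(\frac{t'-t}t\Big)^{1/12}+C\ell^{-7/4}\,\frac{t'-t}t\qquad(t\le t'\le 2t),
\]
which implies \eqref{H2}. Let $\widehat w$ be the nutrient given by Lemma \ref{nutr}(ii). By \eqref{wder}, $\widehat w\in\mathcal K$ if $CMT^{1/6}\le1$.

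For $w_1,w_2\in\mathcal K$, \eqref{r2} shows that the corresponding $J^{-1}A$, $\mathbf m$ and $g$ differ by at most $C\ell^{7/4}D$, and the drifts by at most $C\ell^{-1/4}D$. By \eqref{wder} for $\widehat w_2$, the difference $v=\widehat w_1-\widehat w_2$ satisfies
\[
|\cP_{\rho_1}v|\le CM\ell^{-9/4}D=CMDt^{-3/4},\qquad|\cB_{\rho_1}v|\le CM\ell^{-1/4}D=CMDt^{-1/12}.
\]
Lemma \ref{nutr}(i) yields $|v|\le CMT^{1/4}D$. For small $T$, the map $w\mapsto\widehat w$ is therefore a contraction, and its fixed point gives a solution.

This comparison uses derivative bounds for only one of the two nutrients. It therefore shows that any other solution agrees with ours for small $t$. It can be restarted at any later time, because $\|\rho(t)\|_{C^1}\le\eps_1/2$. This proves uniqueness.

\emph{Step 3: smallness.} Put $\eps=\|\rho_0\|_{\Lip}$, $u=\sigma-\sigma_S$ and $y(t)=\int_{\Omega(t)}u^6$. Then
\[
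y'+\frac{10}3\int_{\Omega(t)}|\nabla u^3|^2\le\int_{\partial\Omega(t)}\big(|V_{\mathbf n}|u^6+6gu^5-6bu^6\big).
\]
By \eqref{r1}, $|V_{\mathbf n}|\le C\eps t^{-2/3}+CMt^{-1/12}$. For the first part we use $|u|\le M$. For the second we apply the trace inequality $\int_{\partial\Omega}f^2\le C\|f\|_2\|f\|_{H^1}$ to $f=u^3$. Also $6gu^5-6bu^6\le Cg^6\le C\|\rho\|_{C^1}^6$. Using \eqref{r1} once more,
\[
y'(t)\le C_M\Big(\eps t^{-2/3}+t^{-1/6}\sup_{t'\le t}y(t')\Big).
\]
Gronwall's inequality gives $y\le C_M(\eps+y(0))\le C_M(\eps+\|w_0\|_{L^1})$. Together with \eqref{r1}, this proves \eqref{smooth}.
\end{proof}

\section{The Inhomogeneous Linear System and the Solution Map}
Fix $M\ge1$ and a time step $0<\tau<\min\{T(M),R^{-2},\pi/\varpi\}$. Constants may now depend on $M$ and $\tau$. Let $X=C^{7/2}(\Sigma)\times H^1(B)$. Let $\mathbb C^s$ be the space of continuous functions on $\Sigma\times[0,\tau]$ that are bounded in $C^s(\Sigma)$ uniformly in $t$. Set
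\begin{align*}
\mathbb E&=\{\rho\in\mathbb C^{7/2}:\rho_t\in\mathbb C^{1/2}\}\times H^{2,1}(B\times(0,\tau)),\\
\mathbb F&=\mathbb C^{1/2}\times L^2(B\times(0,\tau))\times H^{1/2,1/4}(\Sigma\times(0,\tau))\times X.
\end{align*}
Recall that $H^{2,1}\subset C([0,\tau];H^1)\subset C([0,\tau];L^6)$. We consider the system
\begin{equation}\label{inh}
\begin{gathered}
\rho_t+\Lambda\rho-\cN_1(0)w=f^0,\qquad w_t-\Delta w+zw=f^1,\\
(w_r+bw)|_\Sigma+\lambda\rho=f^2,\qquad(\rho,w)|_{t=0}=Z.
\end{gathered}
\end{equation}

\begin{lem}\label{iso}
System \eqref{inh} defines an isomorphism $\mathbb E\to\mathbb F$.
\end{lem}
\begin{proof}
Without the term $\lambda\rho$ the system is triangular. The Robin problem for the heat equation is an isomorphism from $H^{2,1}$ onto $L^2\times H^{1/2,1/4}\times H^1$, with no compatibility condition \cite[Chapter 4]{LM}. Then $\rho$ is found from \eqref{s2}.

The omitted term is a compact operator, because $\rho$ is Lipschitz on $\Sigma\times[0,\tau]$. So \eqref{inh} is Fredholm of index zero. For the homogeneous equations, $y=\|\rho\|_2^2+\|w\|_2^2$ satisfies $y'\le Cy$, since $\Lambda$ is bounded below and $|\lambda\rho w|\le bw^2+C\rho^2$ on $\Sigma$. Thus the kernel is trivial.
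\end{proof}

Define
\[
\cG(\rho,w)=\big(\rho_t-\cN(\rho,w),\ \cP_\rho w,\ \cB_\rho w-g(\rho),\ (\rho,w)|_{t=0}\big).
\]
This is an analytic map from a neighborhood of $0$ in $\mathbb E$ into $\mathbb F$. For the first component this follows from Lemma \ref{ell} with $\ell=1$. The coefficients of $\cP_\rho$ are analytic in $\rho$ with values in $L^\infty$. By interpolation, $\mathbf m$ and $g$ are analytic with values in $C^{3/4}(\Sigma\times[0,\tau])$. Functions in this space are multipliers of $H^{1/2,1/4}$, which contains the traces of $w$ and $\nabla w$.

The derivative $D\cG(0)$ is the operator of Lemma \ref{iso}, so $\cG$ has an analytic local inverse. For small $Z\in X$, set
\[
\mathcal S(Z)=\cG^{-1}(0,0,0,Z),\qquad\Phi(Z)=\mathcal S(Z)|_{t=\tau}.
\]
The map $\Phi$ is analytic near $0$ in $X$ and commutes with the action of $O(3)$.

\begin{lem}\label{glue}
If $Z=(\rho_0,w_0)$ is small in $X$, $w_0\in C(\overline B)$ and $|w_0|\le M$, then the solution of Theorem \ref{local} equals $\mathcal S(Z)$ on $[0,\tau]$.
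\end{lem}
\begin{proof}
By \eqref{smooth}, $\sup_t\|w\|_6$ is small. Repeat Step 1 of Theorem \ref{local} for this $w$, with $\ell\equiv1$ and with \eqref{s2} in place of \eqref{s1}. The resulting solution of \eqref{e1} is small in the first factor of $\mathbb E$. It lies in the space used in Step 1, so it equals $\rho$.

Now $(\cP_\rho,\cB_\rho)$ is a small perturbation of the Robin heat operator, so \eqref{e2}--\eqref{e3} has a small solution in $H^{2,1}$ with initial value $w_0$. Since $\rho_t$ is bounded, the $L^2(\Omega(t))$ energy estimate for the difference shows that this solution is $w$. Hence $(\rho,w)$ is small in $\mathbb E$, where $\cG$ is injective.
\end{proof}

Let $L(t)Z$ solve \eqref{inh} with $f^0=f^1=f^2=0$. Then $L(t)$ extends to a semigroup, and $L:=L(\tau)=D\Phi(0)$.

\begin{lem}\label{spec}
The operator $L$ is compact. Its nonzero eigenvalues are the numbers $e^{s\tau}$ such that $h_n(s)=0$ for some $n$. If all the zeros belonging to an eigenvalue are simple, its generalized eigenspace is spanned by the corresponding eigenvectors
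\begin{equation}\label{eig}
\big(Y_n,\,-\lambda W_n(r,s)Y_n\big).
\end{equation}
\end{lem}
\begin{proof}
For $Z$ in a bounded set, the boundary datum $-\lambda\rho$ is bounded in $C^{7/6,7/12}$. Parabolic regularity bounds $w(t)$ in $C^2(\overline B)$ for $\tau/2\le t\le\tau$. Then \eqref{s1} with $\alpha=\frac34$, started at $\tau/2$, bounds $\rho(\tau)$ in $C^{15/4}$. So $L$ is compact.

The generalized eigenspace of a nonzero eigenvalue is finite dimensional and invariant under $L(t)$. Orbits are continuous in $L^2$, so $L(t)=e^{t\mathcal A}$ on this space for some matrix $\mathcal A$. If $\mathcal AZ=sZ$, then by \eqref{lin} the coefficients of $Z$ along any $Y_n$ satisfy
\begin{gather*}
(s+z-\Delta_n)w_n=0,\qquad w_n'(1)+bw_n(1)=-\lambda\rho_n,\\
(s+\gamma_n-\nu\varsigma P_1)\rho_n=\nu\int_0^1w_nr^{n+2}dr.
\end{gather*}
If $s=-\xi_k$, testing with $\phi_k$ gives $\rho_n=0$, and then $w_n=0$ because $c_k\ne0$. Otherwise $w_n=-\lambda\rho_nW_n$ and $h_n(s)\rho_n=0$. Conversely, each zero gives the eigenvectors \eqref{eig}.

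If also $(\mathcal A-s)\widetilde Z=Z$ and $\rho_n\neq0$, the same computation gives $\widetilde w_n=-\lambda(\widetilde\rho_nW_n+\rho_n\partial_sW_n)$ and $h_n(s)\widetilde\rho_n+h_n'(s)\rho_n=0$. This is impossible at a simple zero.
\end{proof}

By compactness, each half-plane $\re s\ge-c$ contains only finitely many zeros of the whole family $\{h_n\}$. For $\mu<\mu^\ast$, Lemma \ref{zeros} therefore shows that the spectral gap, in the original time unit, is positive:
\[
\delta^\ast=-R^{-2}\sup\{\re s:\ s\ne0,\ h_n(s)=0\text{ for some }n\}>0.
\]

\section{Stability for $\mu<\mu^\ast$}
For small $a\in\mathbb R^3$, let $r=R_S+\rho^a(\omega)$ describe the sphere $|x-a|=R_S$. To find the limiting center we use coordinates adapted to this family of equilibria, as in the generalized principle of linearized stability \cite{PSZ}.

\begin{thm}\label{stab}
Let $0<\mu<\mu^\ast$, $0<\delta<\delta^\ast$ and $M_0,\eta>0$. There is $\eps>0$ with the following property. Suppose that $\sigma_0\in C(\overline{\Omega(0)})$, $|\sigma_0|\le M_0$ and
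\[
\|\rho_0\|_{\Lip}+\|\sigma_0-\sigma_S\|_{L^1(\Omega(0))}\le\eps.
\]
Then \eqref{m1}--\eqref{m3} has a unique global solution, which is classical for $t>0$, and
\[
\|\rho(t)\|_{\Lip}+\|\sigma(t)-\sigma_S\|_{L^1(\Omega(t))}\le\eta\qquad(t\ge0).
\]
Moreover, there is a center $a$ with $|a|\le\eta$ such that
\[
\|\rho(t)-\rho^a\|_{C^{7/2}}+\|\sigma(t)-\sigma_S(\cdot-a)\|_{H^1(\Omega(t))}\le\eta e^{-\delta t}\qquad(t\ge1).
\]
\end{thm}
\begin{proof}
We return to the rescaled variables and choose $M=M(M_0)$ so that $|w_0|\le M$. By \eqref{smooth}, \eqref{wder} and $\|w\|_{H^1}^2\le C\|w\|_2\|w\|_{H^2}$, the state $Z_1=(\rho,w)(\tau)$ satisfies $\|Z_1\|_X\le C\eps^{1/12}$.

The translated equilibria $Z^a\in X$ depend smoothly on $a$ and are fixed points of $\Phi$. Their tangent space at $0$ is $X_0=\{(a\cdot\omega,-a\cdot\nabla\sigma_S)\}$. By Lemmas \ref{zeros} and \ref{spec}, there is an $L$-invariant splitting $X=X_0\oplus X_-$, and in an equivalent norm
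\[
\|L|_{X_-}\|<\theta:=e^{-\delta R^2\tau}.
\]
By the inverse function theorem, $(a,v)\mapsto Z^a+v$, $v\in X_-$, is a smooth chart near $0$. Since $\Phi(Z^a)=Z^a$, in this chart
\[
\Phi(a,v)=(a,Lv)+O\big((|a|+\|v\|)\|v\|\big).
\]
Let $(a_k,v_k)$ be the coordinates of $Z_k=\Phi^{k-1}(Z_1)$. As long as they are small, $\|v_{k+1}\|\le\theta\|v_k\|$ and $|a_{k+1}-a_k|\le\|v_k\|$. By induction they remain $O(\|Z_1\|_X)$ for all $k$. Hence $a_k\to a$, and
\[
|a|\le C\eps^{1/12},\qquad\|Z_k-Z^a\|_X\le C\eps^{1/12}\theta^k.
\]

The bound $|w|\le M$ is preserved, so Theorem \ref{local} and Lemma \ref{glue} apply at each time $k\tau$. Since $\tau<T(M)$, the successive solutions overlap. They form a global solution, equal to $\mathcal S(Z_k)$ on $[k\tau,(k+1)\tau]$. As $\mathcal S$ is Lipschitz, the last estimate extends to all $t\ge\tau$, while \eqref{smooth} covers $[0,\tau]$. Undoing the transformations and taking $\eps$ small completes the proof.
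\end{proof}

\begin{cor}\label{convex}
In Theorem \ref{stab}, after decreasing $\eps$, the smallness of $\|\rho_0\|_{\Lip}$ may be replaced by the assumption that $\Omega(0)$ is convex and $B_{R_S-\eps}\subset\Omega(0)\subset B_{R_S+\eps}$.
\end{cor}
\begin{proof}
The radial function $r=R_S+\rho_0$ of such a body is Lipschitz. Where it is differentiable, the tangent plane has distance $r^2(r^2+|\nabla_\omega\rho_0|^2)^{-1/2}\ge R_S-\eps$ from the origin. Hence $|\nabla_\omega\rho_0|\le C\sqrt\eps$.
\end{proof}

\section{Instability for $\mu>\mu^\ast$ and for $\mu=\mu^\ast=\mu_2$}
At $\mu=\mu^\ast=\mu_2$ no linear mode grows, and we must determine the quadratic term. The corresponding nondegeneracy for the Dirichlet condition is due to Friedman and Hu \cite{FH3}. We obtain the sign for all $\beta$ and $R$ from a harmonic moment, in the manner of Richardson \cite{Ri}.

Let $Y=(3\omega_3^2-1)/2$, $H=r^2Y$ and $e_0=(Y,-\lambda W_2(r,0)Y)$. Let $\sigma^\eps$ be the stationary nutrient in $\Omega_\eps=\{r<1+\eps Y\}$, and let $Z_\eps\in X$ be the corresponding state. It is smooth in $\eps$ with values in $C^{7/2}\times H^2$, and $Z_\eps=\eps e_0+O(\eps^2)$. If $\mu=\mu_2$, then $h_2(0)=0$, so
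\[
\cN(Z_\eps)=\eps^2N_2+O(\eps^3).
\]

\begin{lem}\label{sign}
If $\mu=\mu_2$, then $\int_\Sigma N_2Y>0$.
\end{lem}
\begin{proof}
The function $H$ is a harmonic quadratic form. The surface divergence theorem gives $\int\kappa\,\partial_{\mathbf n}H=-\int H(\mathbf n)$ on $\partial\Omega_\eps$. By Green's formula,
\begin{equation}\label{mom}
\eps^2\!\int_\Sigma N_2Y+O(\eps^3)=-\int_{\partial\Omega_\eps}H\partial_{\mathbf n}p=\nu\int_{\Omega_\eps}H(\sigma^\eps-\ts)+\frac1R\int_{\partial\Omega_\eps}H(\mathbf n).
\end{equation}
Put $S_2=\int_\Sigma Y^2=4\pi/5$ and $S_3=\int_\Sigma Y^3=8\pi/35$. We have
\[
\int_\Sigma|\nabla_\omega Y|^2=6S_2=21S_3,\quad\int_\Sigma Y|\nabla_\omega Y|^2=3S_3,\quad H(\nabla_\omega Y)=(\tfrac12-Y)|\nabla_\omega Y|^2.
\]
With $r=1+\eps Y$, these identities and \eqref{curv} yield
\begin{equation}\label{cap}
\begin{split}
\int_{\partial\Omega_\eps}H(\mathbf n)&=\int_\Sigma\frac rU\big(r^2Y-\eps r|\nabla_\omega Y|^2+\eps^2H(\nabla_\omega Y)\big)\\
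&=-4S_2\eps+4S_3\eps^2+O(\eps^3).
\end{split}
\end{equation}

Next, $\sigma^\eps=\sigma_S+\varsigma(\eps\sigma_1+\eps^2\sigma_2)+O(\eps^3)$, where $\sigma_1,\sigma_2$ are the finite sums of functions $i_nY_n$ that match the Robin condition to second order. The remainder is controlled by the maximum principle. We find $\sigma_1=-A_1i_2Y$ with $A_1=(m_1+b)/(m_2+b)$, and on $\Sigma$
\[
(\partial_r+b)\sigma_2=\big[A_1(i_2''+bi_2')-\tfrac12(i_1''+bi_1')\big]Y^2+(\tfrac12-A_1)|\nabla_\omega Y|^2.
\]
Thus $\int_\Sigma\sigma_2(r\omega)Y=A_2S_3i_2(r)$, where by \eqref{b1}
\[
(m_2+b)A_2=A_1(z+3-2m_2+bm_2)-\tfrac12(z-1-2m_1+bm_1).
\]
Integrating in $r$ and using \eqref{b1} and \eqref{b3},
\begin{equation}\label{gro}
\begin{split}
\frac1\varsigma\int_{\Omega_\eps}H(\sigma^\eps-\ts)={}&(P_1-A_1P_2)S_2\eps\\
&+(2P_1+\tfrac12-A_1+A_2P_2)S_3\eps^2+O(\eps^3).
\end{split}
\end{equation}
Insert \eqref{cap} and \eqref{gro} into \eqref{mom}. The first order terms give $4/R=\nu\varsigma(P_1-A_1P_2)$. The second order terms then give
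\[
\int_\Sigma N_2Y=\nu\varsigma S_3K,\qquad K=3P_1+\tfrac12-A_1(1+P_2)+A_2P_2.
\]

Introduce the positive numbers
\[
y=m_2-2,\qquad d_1=m_2-m_1,\qquad d_2=m_3-m_2,\qquad\vartheta=1/(m_2+b).
\]
By \eqref{b2}, $1/P_1=5+y$, $1/P_2=6+y+d_2$ and $z=(1+y-d_1)(5+y)=y(6+y+d_2)$. The last equality says that
\begin{equation}\label{dd}
d_1(5+y)=5-d_2y.
\end{equation}
Substitution gives $A_1=1-d_1\vartheta$ and
\[
A_2=\tfrac12(2+y+d_1)+(2-\tfrac{13}2d_1-2d_1y)\vartheta+d_1^2(5+y)\vartheta^2.
\]
Using \eqref{dd}, we arrive at
\[
\frac K{P_2}=\frac{11+d_2-2d_2y}{2(5+y)}+\Big(2-d_1y+\frac{d_1}2+d_1d_2\Big)\vartheta+d_1^2(5+y)\vartheta^2.
\]
The first term is positive, since $d_2y<5$ by \eqref{dd}. It remains to show that $d_1y<2$. This product depends only on $R$ and tends to $0$ as $R\to0$. By \eqref{b2}, $Rd_1'=4-d_1(5+2y-d_1)$ and $Ry'=(5+y)(1-d_1)$, so
\[
R(d_1y)'=2y(2-d_1y)-4d_1y+5d_1(1-d_1).
\]
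Where $d_1y=2$, the right side is at most $-8+\frac54<0$. Hence $d_1y$ never reaches $2$, and $K>0$.
\end{proof}

Write $\Phi(Z)=LZ+Q(Z,Z)+O(\|Z\|^3)$, with $Q$ symmetric and bilinear.

\begin{lem}\label{quad}
If $\mu=\mu^\ast=\mu_2$, there is $\cI\in X'$ such that $\cI L=\cI$, $\cI e_0>0$ and $\cI Q(e_0,e_0)>0$.
\end{lem}
\begin{proof}
Let $(z-\Delta)\psi=H$ in $B$ and $\psi_r+b\psi=0$ on $\Sigma$. Set
\[
\cI(\rho,w)=\int_\Sigma\rho Y+\nu\int_Bw\psi.
\]
Green's formula gives $\psi|_\Sigma=G_2(0)Y$ and $\cI e_0=h_2'(0)S_2$, which is positive because $\mu<\mu_1$. For a solution of \eqref{inh} with $f^1=f^2=0$, \eqref{lin} gives
\begin{equation}\label{cons}
\frac d{dt}\cI(\rho,w)=-h_2(0)\int_\Sigma\rho Y+\int_\Sigma f^0Y=\int_\Sigma f^0Y.
\end{equation}
In particular $\cI L=\cI$.

Regarded as a constant element of $\mathbb E$, $Z_\eps$ satisfies $\cG(Z_\eps)=(-\cN(Z_\eps),0,0,Z_\eps)$. Since $\cG^{-1}$ is smooth,
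\[
\mathcal S(Z_\eps)-Z_\eps=\eps^2D\cG(0)^{-1}(N_2,0,0,0)+O(\eps^3).
\]
Apply $\cI$ at $t=\tau$. The left side becomes $\eps^2\cI Q(e_0,e_0)+O(\eps^3)$. By \eqref{cons} and Lemma \ref{sign}, $\cI Q(e_0,e_0)=\tau\int_\Sigma N_2Y>0$.
\end{proof}

We conclude with invariant cone arguments of the classical kind; compare \cite[Chapter 5]{He}.

\begin{thm}\label{inst}
Let $\mu>\mu^\ast$, or let $\mu=\mu^\ast=\mu_2$. There are $\eta_0>0$ and a sequence of smooth initial data, converging to the stationary solution in every $C^k$, with the following property. For each of these data, the free boundary is at some time at Hausdorff distance at least $\eta_0$ from every sphere of radius $R_S$.
\end{thm}
\begin{proof}
Take $M=1$. We work in the $\Phi$-invariant subspace $X_{\rm sym}$ of states that are invariant under $x\mapsto-x$ and under rotations about the $x_3$-axis. It contains one harmonic of each even degree and none of odd degree. By Lemma \ref{glue}, a $\Phi$-orbit with small smooth data represents the solution for as long as it stays small. Below, $\eta$ is chosen small, and then $r_0$ is chosen small in terms of $\eta$. Primes denote coordinates of $\Phi(Z)$.

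\emph{Case 1: $\mu>\mu^\ast$.} By \eqref{mustar} and Lemmas \ref{zeros} and \ref{spec}, $L$ has an eigenvalue of modulus greater than $1$ on $X_{\rm sym}$. Split $X_{\rm sym}=X_+\oplus X_-$, where the finite dimensional space $X_+$ belongs to all such eigenvalues. In suitable norms, $\|Lu\|\ge\theta_1\|u\|$ on $X_+$ and $\|Lv\|\le\theta_2\|v\|$ on $X_-$, with $1<\theta_2<\theta_1$. If $Z=u+v$, $\|v\|\le\eta\|u\|$ and $\|u\|\le r_0$, then
\[
\|u'\|\ge(\theta_1-Cr_0)\|u\|,\qquad\|v'\|\le(\theta_2\eta+Cr_0)\|u\|\le\eta\|u'\|.
\]
Start from an arbitrarily small multiple of the real part of an unstable eigenvector \eqref{eig}. The orbit stays in this cone until $r_0\le\|u\|\le Cr_0$.

\emph{Case 2: $\mu=\mu_2\le\mu_0$.} Now $X_{\rm sym}=X_+\oplus X_c\oplus X_-$, where $X_+=\mathbb Re_0$ and $\|L|_{X_-}\|\le\theta<1$ in a suitable norm. If $\mu_2<\mu_0$, then $X_c=0$. Otherwise $X_c$ is a plane of radial states on which $L$ is a rotation through $\varpi\tau\in(0,\pi)$, and we give it an invariant norm. In either case $I-L$ is invertible on $X_c\oplus X_-$, so this space is the kernel of $\cI$ in $X_{\rm sym}$.

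Normalize $\cI e_0=1$ and put $k=\cI Q(e_0,e_0)>0$. Let $e_1\in X_c\oplus X_-$ solve $(I-L)e_1=Q(e_0,e_0)-ke_0$. Write $Z=ae_0+a^2e_1+\zeta+v$ with $a\in\mathbb R$, $\zeta\in X_c$, $v\in X_-$. On the region
\begin{equation}\label{cone}
0<a\le r_0,\qquad\|\zeta\|\le\eta a,\qquad\|v\|\le\eta^2a
\end{equation}
we have
\[
\Phi(Z)=(a+ka^2)e_0+a^2e_1+L\zeta+Lv+2aQ(e_0,\zeta)+O(\eta^2a^2+a^3).
\]
The $X_c$-component of $Q(e_0,\zeta)$ vanishes. Indeed, since $X_c$ consists of radial states, this component does not change when $e_0$ is rotated, and the average of $e_0$ over all rotations is zero. Therefore
\begin{gather*}
a+\tfrac k2a^2\le a'\le2a,\qquad\|\zeta'\|\le\eta a+C(\eta^2a^2+a^3)\le\eta a',\\
\|v'\|\le\theta\eta^2a+Ca^2\le\eta^2a'.
\end{gather*}
Every sufficiently small positive multiple of $e_0$ lies in \eqref{cone}. Its orbit keeps the bounds on $\zeta$ and $v$ until $r_0\le a\le2r_0$.

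\emph{The shape at the exit time.} In both cases the orbit reaches a state $Z=u+\widetilde v$ with $u\in X_+$, $\|u\|\simeq r_0$ and $\|\widetilde v\|\le C(\eta+r_0)r_0$. The maximum over $\Sigma\times[0,\tau]$ of the modulus of the $\rho$-component of $L(t)u$ is a norm on $X_+$. This is clear in Case 2. In Case 1, if that component vanishes on $[0,\tau]$, it vanishes for all $t$ by analyticity. Then $w$ solves the homogeneous Robin problem and decays, which forces $u=0$.

It follows that at some time during the next step,
\[
\|\rho\|_\infty\ge cr_0-C(\eta+r_0)r_0\ge cr_0/2.
\]
Let $d$ be the Hausdorff distance from this boundary to the unit sphere centered at a point $x_0$. By symmetry, its distance to the unit sphere centered at $-x_0$ is also $d$. Hence $|x_0|\le d$ and $\|\rho\|_\infty\le2d$. So $d\ge cr_0/4$.
\end{proof}

Theorems \ref{stab} and \ref{inst} and Lemma \ref{large} give the final statement. The formula in it is obtained by solving $h_2(0)=0$.

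\begin{cor}
Suppose that $\mu_2\le\mu_0$, which holds for every $\beta$ if $R_S\ge3.2$. Then the radial stationary solution is nonlinearly stable modulo translations if and only if
\[
\mu<\mu_2=\frac{12}{\ts R_S^5}\cdot\frac{2+\beta R_S+R_S^2P_2}{(2+\beta R_S)P_1-(1+\beta R_S)P_2}.
\]
\end{cor}

\begin{rem}
If $\mu_0<\mu_2$, the two theorems decide every value of $\mu$ except $\mu=\mu_0$. Stability there depends on the Lyapunov coefficients of the radial Hopf point, which we have not determined.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BC} H. M. Byrne, M. A. J. Chaplain, Growth of nonnecrotic tumors in the presence and absence of inhibitors, Math. Biosci. 130 (1995) 151--181.
\bibitem{CHN1} K. Chen, R. Hu, Q.-H. Nguyen, Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry, arXiv:2407.05313.
\bibitem{CHN2} K. Chen, R. Hu, Q.-H. Nguyen, Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension, arXiv:2606.12388.
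\bibitem{DX} F. Dai, Y. Xu, Approximation Theory and Harmonic Analysis on Spheres and Balls, Springer, 2013.
\bibitem{FH1} A. Friedman, B. Hu, Bifurcation from stability to instability for a free boundary problem arising in a tumor model, Arch. Ration. Mech. Anal. 180 (2006) 293--330.
\bibitem{FH2} A. Friedman, B. Hu, Asymptotic stability for a free boundary problem arising in a tumor model, J. Differential Equations 227 (2006) 598--639.
\bibitem{FH3} A. Friedman, B. Hu, Stability and instability of Liapunov--Schmidt and Hopf bifurcation for a free boundary problem arising in a tumor model, Trans. Amer. Math. Soc. 360 (2008) 5291--5342.
\bibitem{FL} A. Friedman, K.-Y. Lam, Analysis of a free-boundary tumor model with angiogenesis, J. Differential Equations 259 (2015) 7636--7661.
\bibitem{G} H. P. Greenspan, Models for the growth of a solid tumor by diffusion, Stud. Appl. Math. 51 (1972) 317--340.
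\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Springer, 1981.
\bibitem{HZH1} Y. Huang, Z. Zhang, B. Hu, Bifurcation for a free-boundary tumor model with angiogenesis, Nonlinear Anal. Real World Appl. 35 (2017) 483--502.
\bibitem{HZH2} Y. Huang, Z. Zhang, B. Hu, Bifurcation from stability to instability for a free boundary tumor model with angiogenesis, Discrete Contin. Dyn. Syst. 39 (2019) 2473--2510.
\bibitem{HZH3} Y. Huang, Z. Zhang, B. Hu, Asymptotic stability for a free boundary tumor model with angiogenesis, arXiv:2007.07030.
\bibitem{KL} H. Koch, T. Lamm, Geometric flows with rough initial data, Asian J. Math. 16 (2012) 209--235.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications II, Springer, 1972.
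\bibitem{MW} B.-V. Matioc, C. Walker, A potential theory approach to the capillarity-driven Hele-Shaw problem, arXiv:2508.15491.
\bibitem{PSZ} J. Pr\"uss, G. Simonett, R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, J. Differential Equations 246 (2009) 3902--3931.
\bibitem{Ri} S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, J. Fluid Mech. 56 (1972) 609--618.
\bibitem{T} G. M. Troianiello, Elliptic Differential Equations and Obstacle Problems, Plenum, 1987.
\bibitem{ZS} X. E. Zhao, J. Shi, On determination of the bifurcation type for a free boundary problem modeling tumor growth, arXiv:2502.15065.
\bibitem{Z} Y. Zhuang, Asymptotic behavior of solutions of a free-boundary tumor model with angiogenesis, Nonlinear Anal. Real World Appl. 44 (2018) 86--105.
\bibitem{ZC} Y. Zhuang, S. Cui, Analysis of a free boundary problem modeling the growth of multicell spheroids with angiogenesis, J. Differential Equations 265 (2018) 620--644.
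\end{thebibliography}

\end{document}
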